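\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Birational invariants of almost complex manifolds in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Zhang proved that degree one pseudoholomorphic maps between closed almost complex $4$-manifolds preserve the plurigenera, the Kodaira dimension and the irregularity. We prove this in every dimension, for all spaces of covariant pseudoholomorphic tensors, and without any tameness assumption.

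The proof rests on two results, both with optimal bounds. The critical values of a degree one pseudoholomorphic map between closed $2n$-manifolds have finite $(2n-4)$-dimensional Hausdorff measure, and pseudoholomorphic sections extend across closed sets of zero $(2n-2)$-dimensional measure.

We also determine the asymptotic growth of the plurigenera. In particular the almost complex Iitaka dimension is an integer or $-\infty$, and its two definitions agree. This answers a question of Chen and Zhang.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A bimeromorphic morphism of compact complex manifolds identifies their pluricanonical sections and their holomorphic $p$-forms. Two facts are responsible. The inverse map is defined outside a set of complex codimension two, and holomorphic sections extend across such a set. The resulting invariants are organized by Iitaka's theorem \cite{I}: the plurigenera grow like an integer power of $m$, and the exponent is the largest dimension of a pluricanonical image.

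In almost complex geometry, Zhang \cite{Z} proposed degree one pseudoholomorphic maps as the birational morphisms. He showed that in dimension $4$ such a map has connected fibers and is a diffeomorphism over the complement of a finite set. When the source is almost K\"ahler, he identified the remaining fibers as exceptional curves of the first kind. Chen and Zhang \cite{CZ1} then defined the plurigenera $P_m$, the Kodaira dimension $\kappa^J$ and the numbers $h^{p,0}$ in every dimension. They proved birational invariance in dimension $4$ (Theorem 1.3 of \cite{CZ1}) by extending sections across a point. Also in dimension $4$, invariance is known for a second Kodaira dimension $\kappa_J$ \cite{CZ2} and, by Bonthrone and Zhang \cite{BZ}, for the dimension $h_J^-$ of the $J$-anti-invariant cohomology. These proofs depend on the intersection theory of curves in $4$-manifolds, and we know of no earlier invariance theorem in higher dimensions.

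Our main result removes the restriction on the dimension. It combines Theorem \ref{tensors} with Corollaries \ref{numbers} and \ref{topology}.

\begin{thm}\label{main}
Let $u:(X,J_X)\to(Y,J_Y)$ be a degree one pseudoholomorphic map between closed connected almost complex $2n$-manifolds. Then pullback is an isomorphism of the canonical rings, and
$$P_m(X)=P_m(Y),\qquad \kappa^{J_X}(X)=\kappa^{J_Y}(Y),\qquad h^{p,0}(X)=h^{p,0}(Y)$$
for all $m\ge1$ and $0\le p\le n$. More generally, pullback is bijective on covariant pseudoholomorphic tensors of any type, with coefficients in any pseudoholomorphic bundle over $Y$. Moreover, $h^-_{J_X}=h^-_{J_Y}$ and $\pi_1(X)\cong\pi_1(Y)$.
\end{thm}

We prove almost complex versions of both classical facts. Write $\Hm^k$ for the $k$-dimensional Hausdorff measure. The first is a form of Zariski's main theorem (Theorem \ref{zariski}).

\begin{thm}\label{zariskiintro}
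Let $u$ be as in Theorem \ref{main}, with $n\geq 2$. Let $S$ be its set of critical points and $Z=u(S)$. Then $u:X\setminus S\to Y\setminus Z$ is a diffeomorphism and $\Hm^{2n-4}(Z)<\infty$. The fiber over each point of $Z$ is connected and contains a nonconstant pseudoholomorphic image of $\C$.
\end{thm}

The difficulty is that we have no theory of analytic sets with which to count dimensions. Instead we lift small disks from $Y$ to $X$ and use Brody's rescaling \cite{Br} to find an entire curve in every fiber over $Z$. Each such fiber therefore has a definite amount of area. The fibers lie in $S$, which has finite $\Hm^{2n-2}$ measure, and the coarea inequality gives the bound on $Z$. Caniato \cite{Ca} recently obtained a related codimension four bound, for the singular sets of weakly pseudoholomorphic maps from real-analytic almost complex manifolds to projective varieties. His proof uses hyperplane sections of the target, which are not available for $u^{-1}$.

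The second is a Hartogs theorem (Theorem \ref{hartogs}).

\begin{thm}\label{hartogsintro}
Let $E$ be a pseudoholomorphic bundle over an almost complex $2n$-manifold $X$, and let $A\subset X$ be closed with $\Hm^{2n-2}(A)=0$. Then every pseudoholomorphic section of $E$ over $X\setminus A$ extends to one over $X$.
\end{thm}

For holomorphic functions this is due to Shiffman \cite{Sh}. Theorem 1.4 of \cite{CZ1} is the case of a point in a $4$-manifold, and we keep from there the idea of restricting the section to pseudoholomorphic disks. The exponents $2n-4$ and $2n-2$ above are optimal, as the examples in Section \ref{examples} show.

We then turn to Iitaka's theorem. For a pseudoholomorphic line bundle $L$ over a closed manifold, set $P_m(L)=\dim H^0(X,L^{\otimes m})$. The Iitaka dimension $\kappa^J(X,L)$ of \cite{CZ1} is $\limsup \log P_m(L)/\log m$. The Iitaka dimension $\kappa_J(X,L)$ of \cite{CZ2} is the largest dimension of the image of the map to projective space given by a power of $L$. Both are $-\infty$ if no positive power of $L$ has a nonzero section. Question 2.8 of \cite{CZ2} asks whether they are equal, and it is noted there that even the integrality of $\kappa^J$ was unknown. Theorem \ref{iitaka} gives the following answer.

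\begin{thm}\label{iitakaintro}
For every pseudoholomorphic line bundle $L$ over a closed connected almost complex manifold, $\kappa^J(X,L)=\kappa_J(X,L)$. If this number $\kappa$ is not $-\infty$ and $e=\gcd\{m\geq1:P_m(L)\ne0\}$, then $P_m(L)/m^\kappa$ has a finite positive limit as $m\to\infty$ through the multiples of $e$.
\end{thm}

The new ingredient here is a linear bound for the vanishing order of pseudoholomorphic sections (Proposition \ref{order}). With it, Siegel's counting argument \cite{Si} and the semigroup method of Okounkov, as developed by Kaveh and Khovanskii \cite{KK}, both apply.

\section{Notations}\label{notations}
Manifolds are connected and without boundary. Almost complex structures and pseudoholomorphic maps are smooth. The real dimension is $2n$ with $n\ge2$, since the case of Riemann surfaces is classical. We fix Hermitian metrics on all manifolds and bundles. The open ball of radius $r$ about $0$ is $B_r$ in $\C^n$ and $D_r$ in $\C$. We put $D=D_1$ and $D^*=D\setminus\{0\}$.

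Following \cite{CZ1}, a \emph{pseudoholomorphic bundle} is a complex vector bundle $E$ with an operator $\db_E:\Gamma(E)\to\Gamma(\Lambda^{0,1}\otimes E)$ obeying the Leibniz rule. Its kernel is $H^0(X,E)$. In a local frame $\db_E=\db+\theta$ for a matrix $\theta$ of $(0,1)$-forms. Duals and tensor products inherit such operators. So does the pullback by a pseudoholomorphic map $u$, with matrix $u^*\theta$. Over a Riemann surface a pseudoholomorphic bundle is holomorphic, by the Koszul--Malgrange theorem.

The operator $\db$ on forms makes $\Omega_X=\Lambda^{1,0}X$ a pseudoholomorphic bundle. A \emph{covariant tensor bundle} $\T_X$ is a tensor product of exterior and symmetric powers of $\Omega_X$, and $\T_Y$ denotes the same construction on $Y$. Examples are $\Omega_X^p=\Lambda^{p,0}X$ and the powers of $\K_X=\Omega^n_X$. By definition, $h^{p,0}(X)=\dim H^0(X,\Omega_X^p)$, $P_m(X)=P_m(\K_X)$ and $\kappa^J(X)=\kappa^J(X,\K_X)$.

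Let $u:X\to Y$ be pseudoholomorphic. Pullback of forms preserves the bidegree and commutes with $d$, hence with $\db$. If a local frame of $\Omega_Y$ satisfies $\db\phi_i=\sum\theta_{ij}\wedge\phi_j$, then $\db u^*\phi_i=\sum u^*\theta_{ij}\wedge u^*\phi_j$. So the natural bundle maps $u^*\T_Y\to\T_X$ commute with the $\db$ operators, and we obtain
\begin{equation}\label{pullback}
u^*:H^0(Y,\T_Y\otimes E)\longrightarrow H^0(X,\T_X\otimes u^*E).
\end{equation}
When $\dim X=\dim Y$, the bundle map $u^*\K_Y\to\K_X$ is a section
\begin{equation}\label{jacobian}
\sigma_u\in H^0(X,\K_X\otimes u^*\K_Y^{-1}),
\end{equation}
whose zeros are exactly the critical points of $u$.

We use two standard facts on pseudoholomorphic curves. Neither needs a symplectic form; see \cite{Hu,Zi}.
\begin{enumerate}
\item[(C1)] Pseudoholomorphic maps from a plane domain to a fixed compact subset of $X$ with uniformly bounded first derivatives have locally uniformly bounded derivatives of every order.
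\item[(C2)] (Gromov's removal of singularities.) A pseudoholomorphic map $f:D^*\to X$ with relatively compact image and finite energy $\int|df|^2$ extends pseudoholomorphically to $D$.
\end{enumerate}
We also use Eilenberg's coarea inequality \cite[2.10.25]{F}. If $F:M\to N$ is a Lipschitz map of compact metric spaces and $k,l\ge0$, then
\begin{equation}\label{coarea}
\int_N^*\Hm^k(F^{-1}(y))\,d\Hm^l(y)\le C\,\Hm^{k+l}(M),
\end{equation}
where $\int^*$ is the upper integral and $C$ depends only on $k$, $l$ and the Lipschitz constant. Finally, subdividing a cube gives the elementary estimate
\begin{equation}\label{product}
\Hm^{k+l}(A\times[0,1]^l)\le C_{k,l}\,\Hm^k(A),
\end{equation}
which has the following well known consequence.

\begin{lem}\label{position}
Let $A$ be a closed subset of a $2n$-manifold $M$ with $\Hm^{2n-k}(A)=0$, where $k\geq1$. Then $\pi_j(M\setminus A)\to\pi_j(M)$ is bijective for $j<k$ and surjective for $j=k$.
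\end{lem}
\begin{proof}
It suffices to move a smooth map $f$ from a closed $j$-ball to $M$, $j\le k$, off $A$ by an arbitrarily small perturbation. Embed $M$ in $\R^N$, let $\rho$ be a tubular retraction, and put $f_t(x)=\rho(f(x)+t)$ for small $t\in\R^N$. The map $(x,t)\mapsto f_t(x)$ is a submersion. Hence the preimage of $A$ is locally diffeomorphic to a subset of $A\times\R^{j+N-2n}$, and is $\Hm^N$-null by \eqref{product}. Its projection to the $t$-space is then null, so almost every $f_t$ misses $A$.
\end{proof}

\section{Pseudoholomorphic disks and zeros of sections}
In this section we set up a family of disks with prescribed center and tangent vector, and use it to control the zeros of sections of line bundles. The family goes back to Nijenhuis and Woolf \cite{NW}. We recall the construction in the form we need.

\begin{lem}\label{disks}
Every $p\in X$ has arbitrarily small relatively compact coordinate neighborhoods $V\cong B_{10}$, with $p=0$ and $J(0)=i$, which carry pseudoholomorphic disks $\gamma_{a,b}:D\to V$, for $a\in B_1$ and $b\in B_8$, with the following properties.
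\begin{enumerate}[(i)]
\item The map $(\zeta,a,b)\mapsto\gamma_{a,b}(\zeta)$ is $C^2$ on the closure of $D\times B_1\times B_8$.
\item $\gamma_{a,b}(0)=a$ and $(d\gamma_{a,b})_0(1)=b$.
\item For $\zeta\in D^*$, the map $b\mapsto\gamma_{a,b}(\zeta)$ is a $C^1$ diffeomorphism of $B_8$ onto an open set. This set contains $B_1$ when $|\zeta|=\frac12$.
\end{enumerate}
\end{lem}
\begin{proof}
In coordinates with $J(0)=i$, a disk $f$ near $0$ is pseudoholomorphic if and only if $f_{\bar\zeta}+Q(f)\overline{f_\zeta}=0$, where $Q$ is a smooth matrix function with $Q(0)=0$. Dilating the coordinates replaces $Q(z)$ by $Q(tz)$, with $t>0$ as small as we like. Let $T:C^{2,1/2}(\bar D)\to C^{3,1/2}(\bar D)$ be the Cauchy--Green operator, a bounded right inverse of $\partial_{\bar\zeta}$. Put $T_0g=Tg-Tg(0)-\zeta\,d(Tg)_0(1)$ and consider
$$f+T_0\big(Q(tf)\overline{f_\zeta}\big)=a+\zeta b,\qquad f\in C^{3,1/2}(\bar D,\C^n).$$
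At $t=0$ the left side is the identity. By the implicit function theorem, for small $t$ there is a solution $\gamma_{a,b}$ depending smoothly on $t$ and on $(a,b)\in\bar B_1\times\bar B_8$, and equal to $a+\zeta b$ at $t=0$. It is pseudoholomorphic and satisfies (i) and (ii).

The remainder $\varrho=\gamma_{a,b}(\zeta)-a-\zeta b$ tends to zero in $C^2$ as $t\to0$, and it vanishes at $\zeta=0$. So for small $t$ we have $|\varrho|\le\frac14$ and $\|\partial_b\varrho\|\le\frac14|\zeta|$. Thus $b\mapsto\gamma_{a,b}(\zeta)$ is a diffeomorphism onto an open set containing the ball of radius $6|\zeta|$ about $\gamma_{a,0}(\zeta)\in B_{5/4}$. This gives (iii).
\end{proof}

We call $V$ a \emph{disk chart} at $p$, and $B_1\subset V$ its \emph{core}. Almost all disks with a given center are in general position.

\begin{lem}\label{generic}
Let $A\subset X$ be closed and let $a$ be any point in the core of a disk chart.
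\begin{enumerate}[(i)]
\item If $A$ has locally finite $\Hm^{2n-2}$ measure, then for almost every $b$ the set $\gamma_{a,b}^{-1}(A)$ has no accumulation point in $D^*$.
\item If $\Hm^{2n-2}(A)=0$, then $\gamma_{a,b}(D^*)\cap A=\emptyset$ for almost every $b$.
\end{enumerate}
\end{lem}
\begin{proof}
The map $(\zeta,b)\mapsto(\zeta,\gamma_{a,b}(\zeta))$ is a $C^1$ diffeomorphism of $D^*\times B_8$ onto an open subset of $D\times V$. Let $\tilde A$ be the preimage of $D\times A$. By \eqref{product}, each compact subset $M$ of $\tilde A$ has finite $\Hm^{2n}$ measure in case (i), and measure zero in case (ii). Apply \eqref{coarea}, with $k=0$ and $l=2n$, to the projection of $M$ to the variable $b$. Almost every fiber is finite in case (i) and empty in case (ii). Now exhaust $D^*\times B_8$ by countably many compact sets.
\end{proof}

Let $s$ be a section of a line bundle. Choose a local frame, and coordinates $z$ centered at $p$ with $J(0)=i$. The \emph{initial term} of $s$ at $p$ is the first nonzero homogeneous term of its Taylor series in $z,\bar z$. Its degree is $\ord_ps$, which is $\infty$ if the series vanishes.

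\begin{prop}\label{order}
Let $L$ be a pseudoholomorphic line bundle over $X$ and let $p\in X$. Every nonzero $s\in H^0(X,L^{\otimes m})$, $m\ge1$, has finite order at $p$, and its initial term is a holomorphic polynomial. If $X$ is closed, then
$$\ord_ps\le Cm$$
with $C$ independent of $m$ and $s$.
\end{prop}
\begin{proof}
Take finitely many disk charts $V_i$, with $V_1$ centered at $p$, whose cores $U_i$ have connected union $U$. If $X$ is closed, choose them independently of $s$ and $m$, with $U=X$. Otherwise choose them so that $s\not\equiv0$ on $U$. Scale $s$ so that the supremum of $|s|$ on $\bigcup V_i$ is $1$, and put $\varphi=\frac1m\log|s|$, which is nonpositive there. Then $\mu=\inf_U|\varphi|$ is finite, and $\mu=0$ if $X$ is closed. The constants below depend only on $L$ and the charts.

Let $\nabla$ be the Hermitian connection with $\nabla^{0,1}=\db_L$ (Lemma 3.3 of \cite{CZ1}). Its pullback by a disk $\gamma_{a,b}$ is the Chern connection of the holomorphic bundle $\gamma_{a,b}^*L$, and the curvatures of these pullbacks are uniformly bounded. By the Poincar\'e--Lelong formula there is $C_0$ such that each function $\varphi\circ\gamma_{a,b}+C_0|\zeta|^2$ is subharmonic on $D$ or identically $-\infty$. The mean value inequality gives
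$$\frac1{2\pi}\int_0^{2\pi}\big|\varphi\big(\gamma_{a,b}(\tfrac12e^{i\vartheta})\big)\big|\,d\vartheta\le C_0+|\varphi(a)|.$$
Integrate over $b\in B_8$. For each $\vartheta$, the map $b\mapsto\gamma_{a,b}(\frac12e^{i\vartheta})$ has uniformly bounded Jacobian and its image contains the core. Changing variables, and then taking the infimum over $a$, we get
$$\int_{U_i}|\varphi|\le C_1\big(1+\inf_{U_i}|\varphi|\big).$$
If $U_i$ meets $U_j$, then $\inf_{U_j}|\varphi|\le\vol(U_i\cap U_j)^{-1}\int_{U_i}|\varphi|$. Since $U$ is connected, finitely many applications of these two inequalities give
\begin{equation}\label{L1}
\int_{U_1}|\varphi|\le C_2(1+\mu).
\end{equation}

Suppose that $\ord_ps\ge k$. For the disks in $V_1$ centered at $p$, the function
$$\varphi(\gamma_{0,b}(\zeta))+C_0|\zeta|^2-\tfrac km\log|\zeta|$$
is subharmonic (or $-\infty$) on $D^*$ and bounded above near $0$. Its upper limit on $\partial D$ is at most $C_0$, so it is at most $C_0$ everywhere. Taking $\zeta=\frac12$ and varying $b$, we find $\varphi\le C_0-\frac km\log2$ on $U_1$. Together with \eqref{L1} this gives $k\le C_3(1+\mu)m$, which proves both assertions about the order.

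Finally, in a local frame the equation for $s$ has the form
$$\frac{\partial s}{\partial\bar z_j}=O(|z||ds|+|s|),\qquad 1\le j\le n.$$
If $k=\ord_ps$, the right side is $O(|z|^k)$. Hence the initial term is annihilated by every $\partial/\partial\bar z_j$.
\end{proof}

The next statement is known. See Theorem 3.8 of \cite{Z}, and B\"ar \cite{Ba} for general first order elliptic systems. We include a proof since it is short with the tools at hand.

\begin{prop}\label{zeros}
The zero set $S$ of a nonzero pseudoholomorphic section $s$ of a line bundle has locally finite $\Hm^{2n-2}$ measure.
\end{prop}
\begin{proof}
Work in a disk chart at $p\in S$. By Proposition \ref{order}, $s$ does not vanish identically on the core. So the open set of those $b$ with $s(\gamma_{0,b}(\frac12))\ne0$ is nonempty, and it contains a complex basis $b_1,\dots,b_n$. For small $r$ and a small ball $W_j$ about $0$ in the complex hyperplane $b_j^\perp$, the map $(\zeta,w)\mapsto\gamma_{w,b_j}(\zeta)$ is a $C^1$ diffeomorphism of $D_r\times W_j$ onto a neighborhood of $p$. Let $\pi_j$ be the $w$-component of its inverse.

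The section $s\circ\gamma_{0,b_j}$ is holomorphic and nonzero. So we may choose $r$, and then $W_j$, such that no $s\circ\gamma_{w,b_j}$ with $w\in W_j$ vanishes on $\partial D_r$. By the argument principle, the number of points of $S$ in a fiber of $\pi_j$ is bounded.

Every complex hyperplane of $T_pX$ is transverse to one of the lines $\ker(d\pi_j)_p=\C b_j$. By compactness there are an open neighborhood $G$ of $p$ and $c>0$ such that
\begin{equation}\label{transverse}
\sum_{j=1}^n\big|\det(d\pi_j|_H)\big|>c
\end{equation}
for every complex hyperplane $H\subset T_xX$ with $x\in G$.

Let $x\in G$ be a zero of order $k$. Its initial term is holomorphic, so in coordinates at $x$ some derivative $h=\partial_z^\alpha s$ with $|\alpha|=k-1$ has a nonzero complex linear differential at $x$. Near $x$, the set $N=\{h=0\}$ is a submanifold of real codimension two which contains all zeros of order $k$, and $T_xN$ is complex. After shrinking $N$, \eqref{transverse} holds for all its tangent spaces. For each $k$, countably many such submanifolds cover the zeros of order $k$ in $G$. Thus $S\cap G$ is a countable disjoint union of Borel subsets of such submanifolds. Applying the area formula on each and summing, we obtain
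$$c\,\Hm^{2n-2}(S\cap G)\le\sum_{j=1}^n\int_{W_j}\#\big(S\cap\pi_j^{-1}(w)\big)\,dw<\infty.$$
This proves the proposition.
\end{proof}

\section{Hartogs extension}
For the application to $J$-anti-invariant forms we allow a real linear term in the equation. Theorem \ref{hartogsintro} is the case $\Theta=0$ of the following.

\begin{thm}\label{hartogs}
Let $E$ be a pseudoholomorphic bundle over $X$, and let $\mathcal D=\db_E+\Theta$, where $\Theta:E\to\Lambda^{0,1}\otimes E$ is a smooth real linear bundle map. If $A\subset X$ is closed and $\Hm^{2n-2}(A)=0$, then every smooth solution of $\mathcal Ds=0$ on $X\setminus A$ extends uniquely to a smooth solution on $X$.
\end{thm}
\begin{proof}
Uniqueness is clear, since $X\setminus A$ is dense. We first show that $s$ is bounded near each $p\in A$. Take a disk chart $V$ at $p$ and a trivialization of $E$ near $\bar V$. There is a constant $M$ such that, for every disk $\gamma_{a,b}$ missing $A$, the vector valued function $g=s\circ\gamma_{a,b}$ satisfies $|g_{\bar\zeta}|\le M|g|$. Fix $0<r<1$ with $4rM\le1$, and a smooth function $\chi$ with compact support in $D_r$ which equals $1$ on $D_{r/2}$. The Cauchy--Green formula for $\chi g$ gives
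$$\sup|\chi g|\le2r\sup|(\chi g)_{\bar\zeta}|\le2r\sup|\chi_{\bar\zeta}\,g|+\tfrac12\sup|\chi g|.$$
Hence, with $C$ independent of the disk,
\begin{equation}\label{maxprinciple}
|s(a)|\le C\sup_{r/2\le|\zeta|\le r}|s(\gamma_{a,b}(\zeta))|.
\end{equation}

By Lemma \ref{generic} there is $b_0$ with $\gamma_{0,b_0}(D^*)\cap A=\emptyset$. For $(a,b)$ near $(0,b_0)$, the images under $\gamma_{a,b}$ of the annulus $r/2\le|\zeta|\le r$ lie in one compact set $K\subset V\setminus A$. Given $a\notin A$ near $0$, Lemma \ref{generic} provides $b$ near $b_0$ such that the whole disk $\gamma_{a,b}$ misses $A$. Then \eqref{maxprinciple} gives $|s(a)|\le C\sup_K|s|$. So $s$ defines a locally bounded measurable section on $X$.

The rest is a standard cutoff argument (compare \cite{HP}). Let $\psi$ be a smooth compactly supported section of $\Lambda^{0,1}\otimes E$, and let $\delta>0$. As $\Hm^{2n-1}(A)=0$, we can cover $A\cap\operatorname{supp}\psi$ by finitely many small open balls whose radii satisfy $\sum r_i^{2n-1}<\delta$. Choose $0\le\eta_i\le1$ equal to $0$ on the $i$-th ball and to $1$ outside its double, with $|d\eta_i|\le C/r_i$. For $\eta=\prod\eta_i$, both $\int|d\eta|$ and $\vol\{\eta\ne1\}$ are $O(\delta)$. Let $\mathcal D^*$ be the formal adjoint for the real inner products. Since $\eta\psi$ has compact support in $X\setminus A$,
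$$0=\int\langle s,\mathcal D^*(\eta\psi)\rangle=\int\langle s,\mathcal D^*\psi\rangle+O(\delta).$$
Thus $\mathcal Ds=0$ on $X$ in the sense of distributions. The symbol of $\mathcal D$ at a real covector $\xi\ne0$ is $w\mapsto\xi^{0,1}\otimes w$, which is injective. So $\mathcal D^*\mathcal D$ is elliptic and $s$ is smooth.
\end{proof}

\section{Degree one maps}\label{degreeone}
The arguments of this section are local on the target, so we work with proper maps.

\begin{thm}\label{zariski}
Let $u:X\to Y$ be a proper pseudoholomorphic map of degree one between almost complex $2n$-manifolds, with critical set $S$, and let $Z=u(S)$. Then:
\begin{enumerate}[(i)]
\item every fiber of $u$ is connected, and every fiber over $Z$ contains a nonconstant pseudoholomorphic image of $\C$;
\item $u^{-1}(Z)=S$, and $u:X\setminus S\to Y\setminus Z$ is a diffeomorphism;
\item $Z$ is closed and has locally finite $\Hm^{2n-4}$ measure.
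\end{enumerate}
\end{thm}

We keep these hypotheses throughout the section, and begin with some first observations. A complex linear isomorphism preserves orientation, so each regular value of $u$ has exactly one preimage. In particular, by Sard's theorem, the section $\sigma_u$ of \eqref{jacobian} is nonzero. By Proposition \ref{zeros}, $S$ has locally finite $\Hm^{2n-2}$ measure. Since $u$ is smooth and proper, $Z$ is closed and also has locally finite $\Hm^{2n-2}$ measure. This falls just short of the hypothesis of Theorem \ref{hartogs}.

Over $Y\setminus Z$, the map $u$ has a pseudoholomorphic inverse
$$v:Y\setminus Z\longrightarrow X\setminus u^{-1}(Z).$$
The image of $v$ is dense in $X$, because $Z$ is nowhere dense and $u$ is a local diffeomorphism on the dense set $X\setminus S$. It follows that
\begin{equation}\label{unbounded}
\text{$\|dv\|$ is unbounded near every point of $Z$.}
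\end{equation}
Indeed, approximate $x\in S$ by points $x_j$ in the image of $v$. Then $u(x_j)\to u(x)$, and the norm of $dv_{u(x_j)}=(du_{x_j})^{-1}$ tends to infinity since $du_x$ is singular.

By a \emph{Brody curve} we mean a pseudoholomorphic map $g:\C\to X$ with $|dg|\le2$ and $|dg(0)|=1$, in the operator norm. We recall the rescaling argument of \cite{Br}, which was carried over to almost complex manifolds in \cite{KO}.

\begin{lem}\label{rescale}
Let $f_j:D\to X$ be pseudoholomorphic maps into a fixed compact set, with $|df_j(0)|\to\infty$. After passing to a subsequence, there are $\zeta_j\in D_{1/2}$ such that $\rho_j=|df_j(\zeta_j)|^{-1}\to0$ and the maps $g_j(\zeta)=f_j(\zeta_j+\rho_j\zeta)$ converge smoothly on compact sets to a Brody curve. For each $R$, we have $\zeta_j+\rho_jD_R\subset D_{1/2}$ when $j$ is large.
\end{lem}
\begin{proof}
Let $\zeta_j$ maximize $(\frac12-|\zeta|)|df_j(\zeta)|$ on $\bar D_{1/2}$. The maximum $M_j$ tends to infinity. For $|\zeta|\le M_j/2$ we have $|\rho_j\zeta|\le\frac12(\frac12-|\zeta_j|)$, and so $|dg_j(\zeta)|\le2$. Also $|dg_j(0)|=1$. Now apply (C1) and the Arzel\`a--Ascoli theorem.
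\end{proof}

The following is the main step. The extension over punctures in its proof is a big Picard theorem in the manner of Kwack \cite{Kw}; see \cite{HK} for almost complex versions.

\begin{prop}\label{brody}
For every $y\in Z$, the fiber $u^{-1}(y)$ contains a Brody curve.
\end{prop}
\begin{proof}
Suppose it does not. We claim that there are a disk chart $V$ at $y$ and a constant $C$ such that
\begin{equation}\label{schwarz}
|df(0)|\le C\quad\text{for every pseudoholomorphic }f:D\to u^{-1}(V).
\end{equation}
Otherwise there would be disks $f_j$ with $|df_j(0)|\to\infty$ and $u\circ f_j\to y$ uniformly. They lie in a compact set because $u$ is proper, and Lemma \ref{rescale} would give a Brody curve in $u^{-1}(y)$.

Next, every pseudoholomorphic map $f:D^*\to u^{-1}(V)$ extends over $0$ as a pseudoholomorphic map to $X$. To see this, let $\zeta\in D^*$ and choose a holomorphic universal covering $\pi:D\to D^*$ with $\pi(0)=\zeta$. Then $|\pi'(0)|=2|\zeta|\log(1/|\zeta|)$, and \eqref{schwarz} applied to $f\circ\pi$ gives
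$$|df(\zeta)|\le\frac{C}{2|\zeta|\log(1/|\zeta|)}.$$
The right side is square integrable near $0$, and $u^{-1}(V)$ is relatively compact. So (C2) applies.

Now let $a\notin Z$ lie in the core of $V$. By Lemma \ref{generic}(i), and because $a\notin Z$, for almost every $b\in B_8$ the set $\gamma_{a,b}^{-1}(Z)$ is closed and discrete in $D$. The lift $v\circ\gamma_{a,b}$ is defined off this set. By the previous paragraph it extends to a pseudoholomorphic map $f:D\to X$. By continuity $u\circ f=\gamma_{a,b}$, so $f$ takes values in $u^{-1}(V)$. Then \eqref{schwarz} gives $|dv_a(b)|\le C$. This holds for almost every $b\in B_8$, hence for all of them. So $\|dv\|$ is bounded near $y$, contrary to \eqref{unbounded}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zariski}]
Take coordinate balls $B_r$ about a point $y\in Y$. Since $\Hm^{2n-1}(Z)=0$, each $B_r\setminus Z$ is connected by Lemma \ref{position}. As $v$ has dense image,
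$$u^{-1}(y)=\bigcap_{r}\overline{v(B_r\setminus Z)}.$$
This is a nested intersection of compact connected sets, so it is connected. With Proposition \ref{brody}, this proves (i).

A fiber over $Z$ is connected and has more than one point, so it has no isolated point. A regular point of $u$ is isolated in its fiber. Hence $u^{-1}(Z)=S$, and (ii) follows.

For (iii), let $K\subset Y$ be compact. By (C1), the Brody curves $g$ in the compact set $u^{-1}(K)$ have uniformly bounded second derivatives on $D$. Also $dg(0)$ is an isometric injection. So there is $r>0$, depending only on $K$, such that
$$\operatorname{dist}(g(\zeta),g(\zeta'))\ge\tfrac12|\zeta-\zeta'|\qquad\text{for }\zeta,\zeta'\in D_r.$$
By Proposition \ref{brody}, $\Hm^2(u^{-1}(y))\ge\pi r^2/4$ for all $y\in Z\cap K$. These fibers lie in $S$. Applying \eqref{coarea} to $u:S\cap u^{-1}(K)\to Z\cap K$, we get
$$\frac{\pi r^2}4\,\Hm^{2n-4}(Z\cap K)\le C\,\Hm^{2n-2}\big(S\cap u^{-1}(K)\big)<\infty,$$
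which completes the proof.
\end{proof}

In algebraic geometry the positive dimensional fibers contain rational curves, by Abhyankar's lemma. We can recover this when $J_X$ is tamed near the fiber. It will not be used later.

\begin{prop}\label{rational}
Let $y\in Z$, and suppose that $J_X$ is tamed by a symplectic form $\omega$ on a neighborhood of $u^{-1}(y)$. Then $u^{-1}(y)$ contains a nonconstant pseudoholomorphic sphere.
\end{prop}
\begin{proof}
Take a disk chart $V$ at $y$ such that $\omega$ is defined near $u^{-1}(\bar V)$. Since $\Hm^{2n-3}(Z)=0$, the set $V\setminus Z$ is $2$-connected by Lemma \ref{position}. So $v^*\omega=d\lambda$ there, for a smooth $1$-form $\lambda$.

By \eqref{unbounded}, choose $a_j\to0$ outside $Z$ with $\|dv_{a_j}\|\to\infty$. By Lemma \ref{generic}(ii), the vectors $b$ with $\gamma_{0,b}(D^*)\cap Z=\emptyset$ include a real basis. After passing to a subsequence, $|dv_{a_j}(b)|\to\infty$ for one of them. By the same lemma we can choose $b_j\to b$ such that $\gamma_{a_j,b_j}$ misses $Z$ and $|dv_{a_j}(b_j)|\to\infty$.

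The lifts $f_j=v\circ\gamma_{a_j,b_j}$ converge in $C^1$ on compact subsets of $D^*$. The integrals
$$\int_{D_{1/2}}f_j^*\omega=\int_{\partial D_{1/2}}\gamma_{a_j,b_j}^*\lambda$$
are bounded, so the energies of the $f_j$ on $D_{1/2}$ are bounded. Apply Lemma \ref{rescale}. Since $|df_j(\zeta_j)|\to\infty$, we must have $\zeta_j\to0$. The resulting Brody curve therefore lies in $u^{-1}(y)$. It has finite energy, and so extends over $\infty$ by (C2).
\end{proof}

We have not been able to remove the taming form from this last statement.

\begin{que}
Does every fiber over $Z$ contain a nonconstant pseudoholomorphic sphere?
\end{que}

\section{Birational invariants}
We now combine the two preceding sections, keeping the notation $S$, $Z$ and $v$.

\begin{thm}\label{tensors}
Let $u:X\to Y$ be a proper pseudoholomorphic map of degree one between almost complex $2n$-manifolds. For every covariant tensor bundle $\T$ and every pseudoholomorphic bundle $E$ over $Y$, the map
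$$u^*:H^0(Y,\T_Y\otimes E)\longrightarrow H^0(X,\T_X\otimes u^*E)$$
is an isomorphism.
\end{thm}
\begin{proof}
By Theorem \ref{zariski}, $u$ identifies $X\setminus S$ with $Y\setminus Z$, and hence identifies the two pseudoholomorphic bundles over these dense open sets. So \eqref{pullback} is injective. Given $\tau\in H^0(X,\T_X\otimes u^*E)$, the section $v^*\tau$ is pseudoholomorphic on $Y\setminus Z$. By Theorem \ref{zariski}(iii), $\Hm^{2n-2}(Z)=0$. By Theorem \ref{hartogs}, $v^*\tau$ extends to some $s\in H^0(Y,\T_Y\otimes E)$. Then $u^*s=\tau$ on $X\setminus S$, and so on $X$.
\end{proof}

Recall that $h_J^-$ is the dimension of the subspace of $H^2(X;\R)$ represented by closed real $2$-forms $\alpha$ with $\alpha(J\cdot,J\cdot)=-\alpha$.

\begin{cor}\label{numbers}
If in addition $X$ and $Y$ are closed, then $u^*$ is an isomorphism of the canonical rings $\bigoplus_mH^0(\cdot,\K^{\otimes m})$, and $X$ and $Y$ have the same $P_m$, $\kappa^J$, $h^{p,0}$ and $h_J^-$.
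\end{cor}
\begin{proof}
Pullback is multiplicative, so Theorem \ref{tensors} gives everything except $h_J^-$. An anti-invariant form is $\alpha=\beta+\bar\beta$ with $\beta$ of type $(2,0)$. If $d\alpha=0$, then
$$\db\beta+(d\bar\beta)^{2,1}=0.$$
The second term is a real linear bundle map applied to $\beta$, because $df\wedge\bar\beta$ has no $(2,1)$ part for any function $f$. So Theorem \ref{hartogs} applies to this equation. If $\alpha$ is closed and anti-invariant on $X$, then $v^*\alpha$ extends smoothly over $Z$, and the extension is closed and anti-invariant by continuity. Hence $u^*$ is bijective on closed anti-invariant forms. Since $u$ has degree one, $u^*$ is injective on real cohomology. It therefore identifies the two subspaces of $H^2$.
\end{proof}

\begin{cor}\label{topology}
Let $u:X\to Y$ be a degree one pseudoholomorphic map between closed almost complex $2n$-manifolds. Then $u_*:\pi_1(X)\to\pi_1(Y)$ is an isomorphism. Moreover, $b_2(X)\ge b_2(Y)$, with equality if and only if $u$ is a diffeomorphism.
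\end{cor}
\begin{proof}
By Lemma \ref{position}, $\pi_1(X\setminus S)\to\pi_1(X)$ is surjective. Its composition with $u_*$ is the map $\pi_1(Y\setminus Z)\to\pi_1(Y)$, which is bijective by the same lemma. So $u_*$ is bijective.

The inequality holds because $u^*$ is injective on rational cohomology. Suppose that $b_2(X)=b_2(Y)$ and that there is a point $x\in S$. Then $u^*$ is onto $H^2(X;\mathbb Q)$. So for some $k\ge1$ the $k$-th power of $\K_X\otimes u^*\K_Y^{-1}$ is, as a smooth complex line bundle, pulled back from $Y$. It is then trivial over $u^{-1}(B)$, where $B$ is a coordinate ball about $u(x)$. Thus $\sigma_u^k$ becomes a complex function on $u^{-1}(B)$ which vanishes exactly on $S$.

As in the proof of Proposition \ref{zeros}, there is a small closed pseudoholomorphic disk in $u^{-1}(B)$, centered at $x$, on which $\sigma_u$ vanishes only at the center. The winding number of $\sigma_u^k$ along its boundary is positive. But this boundary lies in $u^{-1}(B)\setminus S\cong B\setminus Z$, which is simply connected by Lemma \ref{position}. So the winding number is zero. This contradiction shows that $S=\emptyset$, and $u$ is a diffeomorphism. The converse is clear.
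\end{proof}

This proves Theorem \ref{main}.

\begin{remk}
A morphism is not needed to compare plurigenera. Let $X$ and $Y$ be closed $2n$-manifolds, let $A\subset X$ be closed with $\Hm^{2n-2}(A)=0$, and let $f:X\setminus A\to Y$ be pseudoholomorphic and somewhere a local diffeomorphism. Pulled back pluricanonical sections extend to $X$ by Theorem \ref{hartogs}, and pullback is injective by Proposition \ref{order}. Hence $P_m(X)\ge P_m(Y)$, with equality if such maps exist in both directions.
\end{remk}

\section{Iitaka dimension}
Let $L$ be a pseudoholomorphic line bundle over a closed almost complex manifold $X$, and put $R_m=H^0(X,L^{\otimes m})$. Orders of vanishing are finite by Proposition \ref{order}, and they add under products. So $\C\oplus\bigoplus_{m\ge1}R_m$ is an integral domain. If some $R_m$ with $m\geq1$ is nonzero, the quotients of sections of equal degree form a field $\C(X,L)$.

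A basis of a nonzero $R_m$ defines a pseudoholomorphic map $\Phi_m$ from the complement of its common zeros to projective space. The dimension of the image is the maximal complex rank of $d\Phi_m$ (see Section 2 of \cite{CZ2}). Thus $\kappa_J(X,L)$ is the maximum of these ranks over all $m$.

We will use the following result of Kaveh and Khovanskii \cite[Theorem 2]{KK}. Let $\Gamma$ be a nonempty subsemigroup of $\{(\alpha,m)\in\mathbb Z_{\ge0}^n\times\mathbb Z_{>0}:|\alpha|\le Cm\}$. Let $q+1$ be the rank of the group it generates, and let $e$ be the greatest common divisor of the last coordinates of its elements. Then
\begin{equation}\label{semigroup}
\lim_{j\to\infty}j^{-q}\,\#\{\alpha:(\alpha,je)\in\Gamma\}\quad\text{exists and lies in }(0,\infty).
\end{equation}

\begin{thm}\label{iitaka}
Suppose that $R_m\ne0$ for some $m\ge1$. Put $k=\kappa_J(X,L)$ and $e=\gcd\{m\ge1:R_m\ne0\}$. Then
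$$c=\lim_{m\to\infty,\ e\mid m}\frac{P_m(L)}{m^k}$$
exists and lies in $(0,\infty)$. In particular $\kappa^J(X,L)=k$. Moreover, $\C(X,L)$ is a finitely generated extension of $\C$ of transcendence degree $k$.
\end{thm}
\begin{proof}
Choose $m_0\geq 1$, a point $p$, and sections $s_0,\dots,s_k\in R_{m_0}$ such that $s_0(p)\ne0$ and the pseudoholomorphic map $F=(s_1/s_0,\dots,s_k/s_0)$ to $\C^k$ is a submersion at $p$. Take a neighborhood $G$ of $p$ on which $s_0\ne0$ and $F$ is a submersion with connected fibers. Let $C$ be a positive integer for which the bound in Proposition \ref{order} holds at $p$. We claim that for all $j\ge1$,
\begin{equation}\label{twosided}
\binom{j+k}{k}\le P_{jm_0}(L)\le\binom{Cjm_0+k}{k}.
\end{equation}

Since $F(G)$ is open, the monomials of degree $j$ in $s_0,\dots,s_k$ are linearly independent. This is the lower bound. For the upper bound, let $s\in R_{jm_0}$ and $h=s/s_0^j$. On $G$, each component of $(F,h)$ is a quotient of an element of $R_{jm_0}$ by $s_0^j$. So $(F,h)$ factors through $\Phi_{jm_0}$ and has complex rank at most $k$. Hence $dh$ vanishes on $\ker dF$, and $h=H_s\circ F$ for a smooth function $H_s$ on $F(G)$. As $dF$ is surjective and both $dF$ and $dh$ are complex linear, $H_s$ is holomorphic. If its Taylor polynomial of degree $Cjm_0$ at $F(p)$ vanishes, then $\ord_ps>Cjm_0$ and so $s=0$. Thus $R_{jm_0}$ injects linearly into the polynomials of degree at most $Cjm_0$ in $k$ variables. This proves \eqref{twosided}.

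Next, fix a frame of $L$ near $p$ and coordinates centered at $p$ with $J(0)=i$. Order $\mathbb Z_{\ge0}^n$ first by total degree and then lexicographically. For $0\ne s\in R_m$, the initial term at $p$ is a holomorphic polynomial. Let $\nu(s)$ be the least exponent occurring in it. Then $\nu(st)=\nu(s)+\nu(t)$ and $|\nu(s)|\le Cm$. So the pairs $(\nu(s),m)$ with $m\geq1$ form a semigroup $\Gamma$ to which \eqref{semigroup} applies.

Elements of $R_m$ with distinct values of $\nu$ are linearly independent. If $s,t\in R_m$ have the same value, then for a suitable $\lambda\in\C$ the section $s-\lambda t$ is zero or has a larger value. Hence $\nu$ takes exactly $P_m(L)$ values on $R_m\setminus\{0\}$. By \eqref{semigroup}, $P_{je}(L)/j^q$ has a finite positive limit for some integer $q$. Since $e$ divides $m_0$, \eqref{twosided} forces $q=k$. As $P_m(L)=0$ when $e\nmid m$, we get $\kappa^J(X,L)=k$.

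Finally, the components of $F$ are algebraically independent. Suppose that $d$ elements of $\C(X,L)$ are linearly independent over the field $\C(F)$ which these components generate. Write them with a common denominator as $t_i/t$, where $t_i,t\in R_l$ and $l\geq1$. The products of the $t_i$ with the monomials of degree $j$ in $s_0,\dots,s_k$ are then linearly independent, so $d\binom{j+k}k\le P_{l+jm_0}(L)$. Letting $j\to\infty$ gives $d\le k!\,c\,m_0^k$. Thus $\C(X,L)$ is a finite extension of $\C(F)$.
\end{proof}

This proves Theorem \ref{iitakaintro}. Chen and Zhang showed that $\kappa_J(X,L)=n$ forces $J$ to be integrable (Theorem 1.3 of \cite{CZ2}). They also realized each of $-\infty,0,\dots,n-1$ as $\kappa^J(X)$ for a non-integrable $J$ (Theorem 6.10 of \cite{CZ1}). Theorem \ref{iitaka} shows that their list is complete.

\begin{cor}
The values of $\kappa^J$ on closed non-integrable almost complex $2n$-manifolds are exactly $-\infty,0,1,\dots,n-1$.
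\end{cor}

\section{Examples}\label{examples}
We end by showing that the bounds in Theorems \ref{zariskiintro} and \ref{hartogsintro} cannot be improved.

\subsection{Blowing up a non-integrable center}
Let $M$ be any closed almost complex manifold of dimension $2n-2r$, where $r\ge2$, and let $P\to M$ be a principal $U(r)$-bundle with a connection. If $U(r)$ acts by biholomorphisms on a complex manifold $N$, then $P\times_{U(r)}N$ is almost complex: use $J_M$ on the horizontal spaces and $J_N$ on the vertical ones. Equivariant holomorphic maps of the fibers induce pseudoholomorphic maps.

Apply this to the blowup of $\C P^r=\C^r\cup\C P^{r-1}$ at the origin. We obtain a degree one pseudoholomorphic map between closed $2n$-manifolds whose set of critical values $Z$ is a copy of $(M,J_M)$. For $r=2$ we have $\Hm^{2n-4}(Z)>0$. So the exponent in Theorem \ref{zariskiintro} is optimal in every dimension.

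\subsection{Sets which are not removable}
The function $1/z_1$ on $\C^n\setminus\{z_1=0\}$ shows that, in Theorem \ref{hartogsintro}, zero $\Hm^{2n-2}$ measure cannot be weakened to locally finite $\Hm^{2n-2}$ measure.

The other classical form of Hartogs' theorem, for compact sets with connected complement, is false for pseudoholomorphic bundles. Give the trivial line bundle over $\C^n$ the operator $\db+\theta$, where $\theta$ is a $(0,1)$-form with compact support in $B_1$ and $\db\theta\not\equiv0$. The section $1$ is pseudoholomorphic outside $\bar B_1$. An extension $s$ would satisfy $\db s=-s\theta$, and hence
$$0=\db(s\theta)=-s\,\theta\wedge\theta+s\,\db\theta=s\,\db\theta.$$
So $s$ would vanish on a nonempty open set, which contradicts Proposition \ref{order}.

\end{document}
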